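# Delay margins of predictor-based networked control: one LMI and its sharp conservatism bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linear plant with $n$ states and $m$ inputs controlled over two networks. The known round-trip delay is $r$, and control packets suffer a further unknown time-varying delay of at most $\mu_M$. One LMI of order $n+m$ defines a number $\gamma$. We show that an event-triggered sampled-data predictor achieves a prescribed decay rate if $\mu_M\gamma<1/2$, with a sampling period and a triggering threshold independent of $r$. Then we prove that the margin of every causal controller is at most $C\sqrt{n+m}/\gamma$, where $C$ is absolute, and that the order $\sqrt{n+m}$ cannot be improved. For generic unstable plants with at least three inputs, and for an inverted pendulum on a cart, we find the exact asymptotics of the optimal margin as $r\to\infty$.

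## 1 Introduction

A predictor removes the known part of the delay in a networked control system (NCS), but it amplifies the effect of the unknown part. Selivanov and Fridman [1, Theorem 1] gave LMIs for the exponential stability of an event-triggered NCS with a predictor. Their conditions are only sufficient. For an unstable plant with a long delay, their analysis also requires the sampling period and the triggering error to shrink together with the delay uncertainty [1, Remarks 3 and 4].

Further sufficient conditions were obtained for output feedback [2], sub-predictors [3], and continuous-time controllers [4–6]. The delay margin achievable by time-invariant controllers was bounded from above in [7], and from below, by analytic interpolation, in [8]. Limits valid for all controllers are known for scalar plants with an uncertain actuator gain [9]. These results do not say how far a predictor-based design for a multi-input NCS is from the best possible one.

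Here we answer this question for the network of [1]. We replace the LMIs of [1] by one smaller LMI, under which the sampling period and the triggering threshold need not depend on the transport delays (Theorem 1). The design combines the predictor of [10, 1], the triggering rule of [11, 1], a small-gain treatment of the delay as in [12, 8], and a standard $H_\infty$ state feedback.

We then show that the LMI is necessary, up to a factor $C\sqrt{n+m}$, for all causal controllers, including nonlinear and adaptive ones (Theorem 2). No dimension-free version holds, because the factor $\sqrt{n+m}$ is attained (Theorem 3). A gap of the same order is known for quadratic Lyapunov functions of switched systems [13]. Finally, we determine the order of the margin for long delays, and its leading constant for generic plants with at least three inputs (Theorem 4) and for the pendulum of [1].

## 2 Networked control and its delay margin

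The plant is
$$\dot x(t)=Ax(t)+Bu(t),\qquad x\in\mathbb R^n,\quad u\in\mathbb R^m,\quad t\ge0. \tag{1}$$
As in [1], time-stamped states are sampled at instants $0=s_0<s_1<\dots\to\infty$ with $s_{k+1}-s_k\le h$. They reach the controller at times $\xi_k$, and the replies reach the actuators at times $t_k$, where
$$\xi_k=s_k+r_0+\eta_k,\qquad t_k=\xi_k+r_1+\mu_k,\qquad 0\le\eta_k\le\eta_M,\quad 0\le\mu_k\le\mu_M .$$
Both networks preserve the order of packets, and $\mu_k$ is unknown. The actuators hold the latest value, starting from $u=0$. Put $r=r_0+r_1$. A controller *achieves the rate* $\alpha$ if, for some $M$, all $x(0)$ and all admissible delays,
$$|x(t)|+|u(t)|\le Me^{-\alpha t}|x(0)|,\qquad t\ge0. \tag{2}$$

Fix $\alpha>0$ such that no eigenvalue of $A$ has real part $-\alpha$. Modes to the left of this line decay at the rate $\alpha$ whenever $u$ does, so we discard them. The other modes must be controllable. Thus we assume that $n\ge1$, that $(A,B)$ is controllable, and that all eigenvalues of $A$ satisfy $\operatorname{Re}\lambda>-\alpha$.

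Our negative results cover a much wider class of controllers. Call $\xi+r_1$ the *nominal time* of a packet sent at $\xi\ge0$. A *causal controller* is any measurable rule that sends finitely many packets in bounded time and satisfies, for every $T\ge0$:

> The times and values of the packets with nominal time less than $T+r$ are determined by $x(0)$ and $u|_{[0,T)}$.

It may therefore measure the state continuously and send packets whenever it likes. The *margin* $\mu^*=\mu^*(r,\alpha)$ is the supremum of those $\mu_M\le1/\alpha$ for which some causal controller achieves the rate $\alpha$. The margin for exponential stability at an unspecified rate is $\mu_0^*(r)=\sup_\alpha\mu^*(r,\alpha)$. The cap $1/\alpha$ does not affect $\mu_0^*$.

Let $N=n+m$ and
$$\mathcal A=\begin{bmatrix}A&B\\0&0\end{bmatrix},\qquad \mathcal B=\begin{bmatrix}0\\I\end{bmatrix},\qquad F=\mathcal A+\alpha I,\qquad G=\mathcal Ae^{Fr}.$$
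For $g>0$ consider the following LMI in $R\in\mathbb R^{m\times m}$:
$$R>0,\qquad GW_RG^T\le g^2W_R,\qquad\text{where}\quad W_R=\int_0^\infty e^{-Ft}\mathcal BR\mathcal B^Te^{-F^Tt}\,dt. \tag{3}$$
By controllability, $W_R>0$. Write $\|Y\|_R=\|W_R^{-1/2}YW_R^{1/2}\|$. The infimum of the feasible $g$ is
$$\gamma=\inf_{R>0}\|G\|_R .$$
Let $\beta$ be the least real part of an eigenvalue of $F$, and set
$$\Lambda=\max|\lambda(A)|+2\operatorname{tr}F,\qquad \Gamma=1+\sum_{j=0}^{N-1}\Lambda^j\beta^{-j-1}.$$
These constants depend on neither $r$ nor $R$.

**Lemma 1.** *Let $R>0$, and choose coordinates in $\mathbb R^N$ and $\mathbb R^m$ in which $W_R=I$ and $R=I$. Then*
$$\|e^{-Ft}\|\le1\ \ (t\ge0),\quad \int_0^\infty\|e^{-Ft}\|dt\le\Gamma,\quad \|\mathcal B\|^2\le\Lambda,\quad \alpha\le\|\mathcal A\|\le\min\{\Lambda,\|G\|\}.$$

*Proof:* see Appendix A.

## 3 Event-triggered predictor with sampled measurements

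At time $\xi_k$ the controller computes a candidate value $w_k$. It sends this value only in the second case of
$$\hat u_k=\begin{cases}\hat u_{k-1},&(\hat u_{k-1}-w_k)^T\Omega(\hat u_{k-1}-w_k)\le\sigma w_k^T\Omega w_k,\\ w_k,&\text{otherwise},\end{cases} \tag{4}$$
where $\hat u_{-1}=0$. Let $v=\hat u_k$ on $[\xi_k,\xi_{k+1})$ and $v=0$ before $\xi_0$. With $\bar r=r+\mu_M/2$, define the predictor
$$z(t)=e^{A\bar r}x(t)+\int_{t+r_0-\bar r}^{t+r_0}e^{A(t+r_0-\theta)}Bv(\theta)\,d\theta. \tag{5}$$
The value $z(s_k)$ is available at time $\xi_k$. Differentiation gives
$$\dot z(t)=Az(t)+Bv(t+r_0)+e^{A\bar r}Bd(t),\qquad d(t)=u(t)-v(t+r_0-\bar r). \tag{6}$$
As observed in [1], the residual $d$ is not small pointwise. However, it consists of pulses of width at most $\mu_M/2$ whose heights are the jumps of $v$. We therefore design the increments of the control.

Given a solution $R$ of (3) and $\varepsilon\in(0,1]$, put
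$$\Omega=R^{-1},\quad \vartheta=\sqrt{1-\varepsilon/4},\quad H=\frac{\vartheta\,\mathcal Ae^{\mathcal A\bar r}}{\|\mathcal Ae^{\mathcal A\bar r}\|_R},\quad X=W_R-HW_RH^T,$$
and
$$w_0=0,\qquad w_{k+1}=w_k+(s_{k+1}-s_k)q_k,\qquad q_k=-R\mathcal B^TX^{-1}\operatorname{col}\{z(s_k),w_k\}. \tag{7}$$

**Theorem 1 (Sufficiency).** *There is $c_0>0$, depending only on $\varepsilon$ and an upper bound for $\Lambda$, such that the following holds with $c=c_0\Gamma^{-3}$ and arbitrary $r_0,r_1\ge0$. Let $R$ solve (3), let $h+\eta_M\le c$ and $\sqrt\sigma\le c$, and suppose that either*

(i) *$\mu_Mg\le1/2$, or*

(ii) *$\mu_Mg\le2-\varepsilon$ and $\mu_M\le c$.*

*Then the controller (4), (5), (7) achieves the rate $\alpha$.*

*Proof:* see Appendix B.

We have not optimized $c$, and for moderate delays the LMIs of [1] may allow a longer sampling period. The next statement uses the static gain of [1] and needs no smallness of $h$, $\eta_M$ or $\sigma$.

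**Proposition 1.** *Let $K$, $\Omega>0$ and $\sigma\in[0,1)$ be such that the systems*
$$\dot z(t)=Az(t)+B(I+\Delta(t))Kz(t-\tau(t)),\qquad 0\le\tau\le h+\eta_M,\quad \Delta^T\Omega\Delta\le\sigma\Omega,$$
*are exponentially stable, uniformly in $\tau$ and $\Delta$, with a rate greater than $\alpha$. Then there is $c_1>0$, independent of $r_0$ and $r_1$, such that (4), (5) with $w_k=Kz(s_k)$ achieves the rate $\alpha$ whenever $\mu_M\le1$ and $\mu_Me^{\alpha r}\|e^{Ar}B\|\le c_1$.*

*Proof:* see Appendix C.

**Remark 1.** The hypothesis can be verified by the LMIs of [1, Proposition 1], which were derived for $\mu_M=0$. Thus the same $h$, $\eta_M$ and $\sigma$ remain admissible under delay uncertainty, for every $r$.

## 4 Limitations of arbitrary controllers

We first record the restrictions imposed by a single mode, in the spirit of [9].

**Lemma 2.** *Let a causal controller achieve the rate $\alpha$ for some $\mu_M>0$, and let $\lambda=a+i\omega$ be an eigenvalue of $A$. Then $a\mu_M\le2$ and $|\omega|\mu_M\le2\pi$. If $a>0$ and $\mu_M<r$, then also*
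$$|1-e^{-\lambda\mu_M}|\le(2+|\lambda|\mu_M)\,e^{-(a+\alpha)(r-\mu_M)}. \tag{8}$$

*Proof:* see Appendix D.

The next theorem accounts for the interaction of all modes and inputs.

**Theorem 2 (Necessity).** *There is an absolute constant $C$ such that, if $\alpha\mu_M\le1$ and a causal controller achieves the rate $\alpha$, then $\mu_M\gamma\le C\sqrt{n+m}$.*

*Proof:* see Appendix E.

**Corollary 1.** *For all $A$, $B$, $\alpha$ as in Section 2 and all $r\ge0$,*
$$\frac1{2\gamma}\le\mu^*\le\frac{C\sqrt{n+m}}{\gamma}. \tag{9}$$

*Proof.* Combine Theorems 1(i) and 2, noting that $\gamma\ge\alpha$ by Lemma 1. $\square$

**Theorem 3 (Sharpness).** *For each $m=2,4,8,\dots$ there are a plant with $n=4m$ and a rate $\alpha$ such that $\mu^*\gamma\ge\sqrt m/1000$ for all large $r$.*

*Proof:* see Appendix F.

## 5 Large transport delays

Suppose that $a=\max\operatorname{Re}\lambda(A)>0$. Let $\nu$ be the largest size of a Jordan block whose eigenvalue has real part $a$.

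**Theorem 4 (Asymptotics).** *The following hold as $r\to\infty$.*

(a) *There is a rational $p\in[0,\nu-1]$ such that $\mu^*$ lies between two positive multiples of $r^{-p}e^{-(a+\alpha)r}$. If $m=1$, then $p=\nu-1$.*

(b) *Suppose that, up to conjugation, only one eigenvalue $\lambda$ has real part $a$, and that it is simple, with left eigenvector $l$. Let $\mathbb K=\mathbb R$ if $\lambda$ is real and $\mathbb K=\mathbb C$ otherwise. Suppose that $lB$ maps $\mathbb R^m$ onto $\mathbb K$, and that (1) restricted to $lx=0$, $lBu=0$ is controllable. Then*
$$\frac{2-o(1)}{|\lambda+2\alpha|}\le\mu^*e^{(a+\alpha)r}\le\frac{2+o(1)}{|\lambda|},\qquad \mu_0^*\sim\frac{2}{|\lambda|}e^{-ar}. \tag{10}$$

*All the lower bounds are achieved by the controller (4), (5), (7).*

*Proof:* see Appendix G.

**Remark 2.** For $m\ge3$ the assumptions of (b) hold on an open dense set of unstable plants. For these plants, letting $\alpha\downarrow0$ makes our design asymptotically optimal among all causal controllers. In particular, the number $2$ in Theorem 1(ii) cannot be increased.

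## 6 Example: inverted pendulum on a cart

The pendulum of [1] has one input and eigenvalues $0,0,\pm\lambda$, where $\lambda=\sqrt{10/3}$. For $\alpha<\lambda$ the stable mode is discarded, so $\mathcal A$ has eigenvalues $\lambda,0,0,0$. The spectral projector for $\lambda$ is
$$P=(1+2\alpha/\lambda)^3\big[(F-\alpha I)(F+\alpha I)^{-1}\big]^3 .$$
In the coordinates of Lemma 1 the bracket is a contraction, so $\|I-P\|=\|P\|\le(1+2\alpha/\lambda)^3$. On $\ker P$, the Schur-form estimate of Appendix A gives $\|\mathcal A\|\le6\alpha$. Hence
$$\gamma\le e^{\alpha r}(1+2\alpha/\lambda)^3\big(\lambda e^{\lambda r}+6\alpha+36\alpha^2r\big).$$

For the values $r=0.4$, $\alpha=0.01$ of [1], this gives $\gamma<4$. Theorem 1 then admits $\mu_M=0.125$ for small enough $h$, $\eta_M$ and $\sigma$. The example in [1] has $\mu_M=\eta_M=0.01$ with $h=0.0369$.

Taking $\alpha=r^{-2}$ as in Appendix G and using (8), we obtain the optimal margin over all causal controllers:
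$$\mu_0^*(r)\sim\sqrt{6/5}\;e^{-r\sqrt{10/3}},\qquad r\to\infty .$$

## 7 Conclusions

One LMI determines the delay margin of the NCS up to a factor whose worst-case order is exactly $\sqrt{n+m}$. An event-triggered predictor attains the lower bound with a sampling period and a threshold independent of the transport delays. For generic unstable plants with at least three inputs, the design is asymptotically exact. We have not determined $\mu^*$ exactly for finite $r$, nor whether the factor in (9) can be replaced by a function of $m$ alone.

## A Proof of Lemma 1

In the chosen coordinates $F+F^T=\mathcal B\mathcal B^T$. Hence $\|e^{-Ft}\|\le1$, $\|\mathcal B\|^2\le2\operatorname{tr}F$, and $\|\mathcal A\|=\|e^{-Fr}G\|\le\|G\|$. A unit vector $y\in\ker\mathcal B^T$ satisfies $y^T\mathcal Ay=-\alpha$, so $\|\mathcal A\|\ge\alpha$.

Let $U$ be the strictly triangular part of a complex Schur form of $F$. With $\|\cdot\|_{\rm Fr}$ the Frobenius norm,
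$$\|U\|\le\|F+F^T\|_{\rm Fr}\le2\operatorname{tr}F.$$
Thus $\|\mathcal A\|\le\Lambda$. Integrating the inequality $\|e^{-Ft}\|\le e^{-\beta t}\sum_{j<N}\|Ut\|^j/j!$ of [14] gives the remaining bound. $\square$

## B Proof of Theorem 1

Vectors in $\mathbb R^N$ and $\mathbb R^m$ are measured in the coordinates of Lemma 1. Write $\mu=\mu_M$ and $\|f\|_T^2=\int_0^Te^{2\alpha t}|f|^2dt$, and extend signals by zero to $t<0$. Constants $C$ depend only on $\varepsilon$ and a bound for $\Lambda$. We take $c_0\le1$. By Lemma 1, $\alpha\mu\le\|\mathcal A\|\mu\le2$.

**Step 1: the residual.** Let $q=q_k$ on $[s_k,s_{k+1})$ and $w(t)=\int_0^tq$, so that $w(s_k)=w_k$. Let $k_1<k_2<\dots$ index the sent packets, and let $k_0=0$. Put
$$J_j=[s_{k_{j-1}},s_{k_j}),\qquad \Delta_j=\int_{J_j}q,\qquad \tau_j=s_{k_j}+\eta_{k_j},$$
$$\chi_j(\theta)=\mathbf 1[\theta\ge\mu_{k_j}-\mu/2]-\mathbf 1[\theta\ge0],\qquad e_j(t)=\int_{J_j\cap[0,t]}q-\Delta_j\mathbf 1[t\ge\tau_j].$$
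If only finitely many packets are sent, add a last unbounded interval $J_j$, with $\chi_j=0$ and no jump term in $e_j$. Then
$$e:=\sum_je_j=w-v(\cdot+r_0),\qquad d(t)=\sum_j\Delta_j\chi_j(t-\bar r-\tau_j).$$

We claim that, for $t'\in[t-h,t]$,
$$\sum_j|e_j(t')|\le E(t):=\sqrt\sigma|w(t)|+2\int_{t-2c}^t|q|. \tag{11}$$
Let $s_k$ be the last sampling instant not after $t'-\eta_M$, with $k=0$ if there is none. The $e_j$ with $k_j\le k$ vanish at $t'$. The increments accumulated before $s_k$ contribute $w_k-\hat u_k$ to at most one of the others. By (4) the sum is therefore at most $\sqrt\sigma|w_k|+\int_{s_k}^t|q|$, which gives (11).

In case (i) define
$$\bar d(t)=\sum_j\int_{J_j}q(s)\chi_j(t-\bar r-s)\,ds,\qquad \rho(t)=\sum_j\int\chi_j(\theta)e_j(t-\bar r-\theta)\,d\theta.$$
Then $\rho(0)=0$ and $\dot\rho=\bar d-d$. The kernel of $q\mapsto\bar d$ has absolute integral at most $\mu/2$ in $t$ and at most $\mu$ in $s$. Schur's test gives
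$$\|\bar d\|_T\le\kappa\mu e^{\alpha(r+\mu)}\|q\|_T \tag{12}$$
with $\kappa=1/\sqrt2$.

In case (ii) define instead $\bar d(t)=q(t-\bar r)\int\chi_j$ for $t-\bar r\in J_j$, and $\rho(t)=\int_0^t(\bar d-d)$. Now (12) holds with $\kappa=1/2$. We have replaced each pulse by an impulse of the same area. This changes $\rho(t)$ by at most $\mu\int_{t-r-\mu}^{t-r}|q|$.

In both cases, (11) gives
$$|\rho(t')|\le\int_{t-r-\mu}^{t-r}E+\mu\int_{t-r-2c}^{t-r}|q|,\qquad t'\in[t-h,t]. \tag{13}$$

**Step 2: the closed loop.** Put
$$D=\mathcal Ae^{\mathcal A\bar r}\mathcal B=\operatorname{col}\{e^{A\bar r}B,0\},\qquad \zeta=\operatorname{col}\{z,w\}+D\rho.$$
By (6),
$$\dot\zeta=\mathcal A\zeta+\mathcal Bq+H\mathcal B\hat d+f,\qquad \hat d=\vartheta^{-1}\|\mathcal Ae^{\mathcal A\bar r}\|\,\bar d,\quad f=-\mathcal A(D\rho+\mathcal Be). \tag{14}$$
Since $\mathcal Ae^{\mathcal A\bar r}=e^{-\alpha r}e^{\mathcal A\mu/2}G$, we have $\mu e^{\alpha(r+\mu)}\|D\|\le C$ and
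$$\|\hat d\|_T\le\vartheta^{-1}\big[\kappa\mu g\,e^{(\alpha+\|\mathcal A\|/2)\mu}\big]\|q\|_T\le\vartheta\|q\|_T. \tag{15}$$
Indeed, in case (i) the bracket is at most $e^{3/4}/(2\sqrt2)<3/4\le\vartheta^2$. In case (ii) it is at most $(1-\varepsilon/2)e^{3\Lambda c/2}\le\vartheta^2$ for small $c_0$.

Let $Z=\|\zeta\|_T+\|q\|_T$. The lower right block of $W_R$ is $R/(2\alpha)$, so $|w|\le\sqrt\Gamma|\zeta|$. By (11) and (13), $\|f\|_T\le Cc\sqrt\Gamma Z$, and hence $\|\dot\zeta\|_T\le CZ$. Moreover, $I\le X^{-1}\le(4/\varepsilon)I$, and on $[s_k,s_{k+1})$ we have $q=-\mathcal B^TX^{-1}(\zeta-D\rho)(s_k)$. Using (13) and $|\zeta(t)-\zeta(s_k)|\le\int_{s_k}^t|\dot\zeta|$, we obtain
$$\|f\|_T+\|q+\mathcal B^TX^{-1}\zeta\|_T\le Cc\sqrt\Gamma\,Z. \tag{16}$$

**Step 3: dissipation.** Let $V=e^{2\alpha t}\zeta^TX^{-1}\zeta$. Since $H$ commutes with $F$,
$$FX+XF^T=\mathcal B\mathcal B^T-H\mathcal B\mathcal B^TH^T.$$
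Completing squares gives
$$e^{-2\alpha t}\dot V\le|q+\mathcal B^TX^{-1}\zeta|^2-|q|^2+|\hat d|^2+2\zeta^TX^{-1}f .$$
By (15) and (16),
$$V(T)+\tfrac\varepsilon4\|q\|_T^2\le V(0)+Cc\sqrt\Gamma Z^2. \tag{17}$$
Solving (14) backwards from $T$ and applying Lemma 1, we get
$$\|\zeta\|_T\le\sqrt{\Gamma V(T)}+C\Gamma\big(\|q\|_T+c\sqrt\Gamma Z\big).$$
For small $c_0$ this yields $Z^2\le C\Gamma^2(V(T)+\|q\|_T^2)$, and the last term of (17) can be absorbed. Therefore $V(T)+\|q\|_T^2\le CV(0)$ for all $T$.

Since $\zeta(0)=\operatorname{col}\{e^{A\bar r}x(0),0\}$, the signals $\zeta$, $w$, $E$, $\rho$ and $z$ are, in turn, $O(e^{-\alpha t}|x(0)|)$ uniformly in the delays. Each nonzero value $u(t)$ or $v(t)$ equals some $\hat u_k$ with $s_k\ge t-r-h-\eta_M-\mu$, and $|\hat u_k|\le2|w_k|$. Thus $u$ and $v$ satisfy the same bound, and so does $x$ by (5). $\square$

## C Proof of Proposition 1

Let $\|f\|_1=\int_0^Te^{\alpha t}|f|dt$ and $Z=\|z\|_1+\|\dot z\|_1$. Constants below are independent of $r_0$, $r_1$ and $T$.

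Along any solution, (4) gives $v(t+r_0)=(I+\Delta(t))Kz(t-\tau(t))$ for some admissible $\Delta$ and $\tau$, with $z=0$ for negative times. Variation of constants in (6) yields
$$Z\le C\big(|z(0)|+\|e^{Ar}B\|\,\|d\|_1\big).$$
The pulse form of $d$ gives
$$\|d\|_1\le C\mu_Me^{\alpha r}\sum_{s_k\le T}e^{\alpha s_k}|\hat u_k-\hat u_{k-1}|.$$
Note that $\hat u_0=Kz(0)$, and count $0$ as a sent index. For consecutive sent indices $k'<k$,
$$e^{\alpha s_k}(\hat u_k-\hat u_{k'})=\big[e^{\alpha t}Kz(t)\big]_{s_{k'}}^{s_k}-\alpha\int_{s_{k'}}^{s_k}e^{\alpha t}\hat u_{k'}\,dt.$$
By (4), $|\hat u_{k'}|\le C|z(s_i)|$ for $k'\le i<k$. Hence the sum above is at most $C(|z(0)|+Z)$.

For small $c_1$ we conclude that $Z\le C|z(0)|$ for all $T$. Thus $e^{\alpha t}|z(t)|\le C|z(0)|$, and (2) follows as in Appendix B. $\square$

## D Proof of Lemma 2

We may assume $\lambda\ne0$. Let $lA=\lambda l$, choose $x(0)$ with $lx(0)\neq0$, and put $Y=e^{-\lambda t}l(\lambda x+Bu)$. This function is constant between arrivals. A jump $\Delta$ of $u$ at time $t$ adds $e^{-\lambda t}lB\Delta$ to it. By (2), $Y=O(e^{-(a+\alpha)t})$ uniformly in the delays.

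Let $0<\theta<L=\mu_M/2$. Deliver all packets with nominal time in $[(k-1)L,kL)$ together, either at $kL$ or at $kL+\theta$. The packets do not depend on this choice. The two resulting values $Y^0,Y^\theta$ and the previous value $Y$ satisfy
$$Y^\theta-e^{-\lambda\theta}Y^0=(1-e^{-\lambda\theta})Y.$$
Choosing the larger of $|Y^0|$ and $|Y^\theta|$ at each step, we see that the decay requires
$$|1-e^{-\lambda\theta}|\le(1+e^{-a\theta})e^{-(a+\alpha)L}.$$
This fails for $\theta=\pi/|\omega|$, so $|\omega|L\le\pi$. If $a>0$, letting $\theta\to L$ gives $e^{-aL}\ge\sqrt2-1$, so $aL\le1$.

To prove (8), write $\mu=\mu_M$. Suppose that all packets with nominal time less than $T$ have been scheduled to arrive by $T$, giving the value $Y$. This holds for $T=0$. Delaying all later packets by $\mu$ shows that $Y=O(e^{-(a+\alpha)T})$.

The packets with nominal times $\tau\in[T,T')$, where $T'=T+r$, are already determined. Let $Y_0(s)$ result from delivering those with $\tau<s$ at time $\tau$. Let $Y_1$ result from delivering each of them at $\min\{\tau+\mu,T'\}$. Checking one packet at a time gives
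$$(1-e^{-\lambda\mu})Y=Y_1-Y_0(T')+\lambda\int_{T'-\mu}^{T'}e^{-\lambda(T'-s)}Y_0(s)\,ds .$$
So either $Y_1$, or some $Y_0(s)$ with $s\in[T'-\mu,T']$, has modulus at least $|1-e^{-\lambda\mu}||Y|/(2+|\lambda|\mu)$. Adopt that schedule and repeat from $T'$ or $s$, respectively. Each step advances $T$ by at least $r-\mu$, which proves (8). $\square$

## E Proof of Theorem 2

Here $C$ denotes absolute constants. We need two lemmas.

**Lemma 3.** *Let $Y$ be a real matrix of order at most $N$ with $Y+Y^T\ge0$, whose eigenvalues satisfy $\operatorname{Re}\lambda_j>0$ and $|\lambda_j|\le1$. Then $\|Ye^{-Y}\|\le C\sqrt N$.*

*Proof.* Let $\Theta(s)=\prod_j(s-\lambda_j)/(s+\bar\lambda_j)$. Then $\Theta(Y)=0$, $|\Theta(i\omega)|=1$, and $|\Theta'(i\omega)|\le8N/\omega^2$ for $|\omega|\ge2$. For real $\omega,\xi$ it follows that
$$|\omega|\,|\Theta(i\omega)-\Theta(i\omega-i\xi)|\le8\sqrt N(1+|\xi|). \tag{18}$$
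This is immediate if $|\omega|\le\max\{4\sqrt N,2|\xi|\}$, and follows from the derivative bound otherwise.

Fix a Schwartz function $k$ with $\int k=1$ and Fourier transform supported in $[-1,1]$. By the Paley–Wiener estimate, $\phi(\omega)=\int k(\omega-\xi)\overline{\Theta(i\xi)}\,d\xi$ is entire, with $|\phi(\omega)|\le Ce^{|\operatorname{Im}\omega|}$. Thus
$$f(s)=se^{-s}\big(1-\Theta(s)\phi(-is)\big)$$
is analytic and $O(|s|)$ for $\operatorname{Re}s\ge0$. By (18), $|f|\le C\sqrt N$ on the imaginary axis. The Phragmén–Lindelöf principle extends this bound to the half-plane. Von Neumann's inequality [15] states that $\|f(Y)\|\le\sup_{\operatorname{Re}s>0}|f(s)|$ when $Y+Y^T\ge0$. Finally, $f(Y)=Ye^{-Y}$. $\square$

**Lemma 4.** *Let $S$ be a contraction on a Euclidean space of dimension at most $N$. There is a random sequence $p_0=0,p_1,\dots$, distributed like its negative, such that $|p_l|\le1$, $\mathbb E[p_{l+1}\mid p_0,\dots,p_l]=S^Tp_l$, and, for all $y$,*
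$$\mathbb E(p_l^Ty)^2\le\frac{|y|^2-|S^ly|^2}{4N},\qquad \mathbb E|p_l^Ty|\ge\frac{|y|-|S^ly|}{14\sqrt N}.$$

*Proof.* Let $\epsilon_i$ be independent vectors of independent fair signs. Set
$$n_i=\frac{(I-S^TS)^{1/2}\epsilon_i}{2\sqrt N},\qquad a_i=1-|S^Tp_{i-1}|,\qquad p_i=S^Tp_{i-1}+a_in_i .$$
The symmetry and the conditional mean are clear, and $|p_i|\le1$ because $|n_i|\le1/2$.

Compare $P=p_l^Ty=\sum_{i=1}^l a_in_i^TS^{l-i}y$ with $Q=\sum_{i=1}^l n_i^TS^{l-i}y$. By orthogonality and telescoping,
$$\mathbb EP^2\le\mathbb EQ^2=\frac{|y|^2-|S^ly|^2}{4N}.$$
In particular $\mathbb E|p_i|^2\le1/4$, so $\mathbb Ea_i\ge1/2$ and $\mathbb EPQ\ge\frac12\mathbb EQ^2$. Now use
$$\mathbb E|PQ|\le(\mathbb E|P|)^{1/2}(\mathbb EP^2)^{1/4}(\mathbb EQ^4)^{1/4},\qquad \mathbb EQ^4\le3(\mathbb EQ^2)^2.$$
These give $\mathbb E|P|\ge(\mathbb EQ^2)^{1/2}/(4\sqrt3)$, which implies the last claim. $\square$

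**Step 1: a dual norm.** By the definition of $\gamma$, the convex cone $\{\gamma^2W_R-GW_RG^T:R>0\}$ contains no positive definite matrix. By separation and continuity, there is a nonzero $Q\ge0$ with $\operatorname{tr}Q(\gamma^2W_R-GW_RG^T)\le0$ for all $R\ge0$. Define a seminorm on $\mathbb R^N$ by
$$|y|^2=\int_0^\infty y^Te^{-F^Tt}Qe^{-Ft}y\,dt.$$
Taking $R=qq^T$ gives
$$|G\mathcal Bq|\ge\gamma|\mathcal Bq|\qquad\text{for all }q\in\mathbb R^m. \tag{19}$$
Some vector $y_0=\operatorname{col}\{x(0),0\}$ has $|y_0|>0$. Otherwise $|G\mathcal Bq|=0$ for all $q$, and (19) would force the seminorm to vanish identically. Fix this initial state.

The kernel of the seminorm is $\mathcal A$-invariant. From now on we work in the Euclidean quotient space, where $e^{-Ft}$ is a contraction for $t\ge0$.

**Step 2: discretization.** Let $\ell=\mu_M/7$. By Lemma 2 and $\alpha\mu_M\le1$, the eigenvalues of $\ell F$ have modulus at most $\sqrt{9+4\pi^2}/7<1$. Put
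$$S=e^{-F\ell},\qquad T_\theta=e^{-\mathcal A\theta},\qquad \bar T=\frac1\ell\int_0^\ell T_\theta\,d\theta,\qquad d=\lfloor r/\ell\rfloor+3.$$
Using Lemma 3 for the last bound, we have
$$\|T_\theta\|\le2\ \ (0\le\theta\le2\ell),\qquad \ell\mathcal A\bar T=I-T_\ell,\qquad \|\ell\mathcal AS\|\le C\sqrt N. \tag{20}$$

Deliver all packets with nominal time in $[(k-3)\ell,(k-2)\ell)$ at time $k\ell+\theta_k$, where $\theta_k\in[0,\ell]$. Every such schedule is admissible. By causality, the resulting jump $\Delta_k$ of $u$ depends only on the $\theta_i$ with $i\le k-d$.

The $\theta_k$ chosen below lie in $(0,\ell)$ almost surely. By (2), the vectors $b_k=e^{\alpha k\ell}\mathcal B\Delta_k$ are then uniformly bounded, and $e^{-\mathcal At}\operatorname{col}\{x(t),u(t)\}\to0$. Hence
$$y_0+\sum_{k\ge0}S^kT_{\theta_k}b_k=0. \tag{21}$$

**Step 3: random delays.** Block $j$ consists of the indices $k=jd+i$ with $0\le i<d$. Its vectors $b_k$ are determined by the earlier blocks. Take the following mutually independent random objects:

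- for each block, a copy $p^j$ of the sequence in Lemma 4;
- for each block, a matrix $Z_j$ equal to $I$ or $\ell\mathcal A$ with equal probabilities;
- for each index, variables $U_k,U_k'$ uniform on $[0,\ell]$.

For $k=jd+i$, let $\theta_k$ be whichever of $U_k,U_k'$ gives the larger value of
$$\Phi_k(\theta)=(p^j_{d+1+i})^TZ_jT_\theta S^{-d}b_k,$$
with ties broken by a fair coin. Since $p^j$ is symmetric, $\theta_k$ is uniform conditionally on the earlier blocks.

Let $\mathbb E_j$ denote expectation conditional on the blocks before $j$. We claim that
$$\mathbb E_j\Phi_k(\theta_k)\ge K|b_k|,\qquad K=\frac{\ell\gamma/96-C\sqrt N}{28\sqrt N}. \tag{22}$$
Put $v=S^{-d}b_k$ and $y=Z_j(T_U-T_{U'})v$, dropping the index of $U_k,U_k'$. Since $p^j$ has mean zero, Lemma 4 and (20) give
$$\mathbb E_j\Phi_k(\theta_k)=\tfrac12\mathbb E_j|(p^j_{d+1+i})^Ty|\ge\frac{\mathbb E_j|y|-C\sqrt N|b_k|}{28\sqrt N}.$$
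For a fixed vector $v$, write $\omega(v)=\mathbb E|(T_U-T_{U'})v|$. Then $2\mathbb E_j|y|=\omega(v)+\omega(\ell\mathcal Av)$.

The function $\varphi(\theta)=|T_\ell(I-T_\theta)v|$ satisfies
$$\varphi(|U-U'|)\le2|(T_U-T_{U'})v|,\qquad \varphi(\ell)\le\varphi(\theta)+2\varphi(\ell-\theta).$$
Average the second inequality over $[\ell/4,3\ell/4]$, where $|U-U'|$ has density at least $1/(2\ell)$. This gives $\varphi(\ell)\le24\omega(v)$. Next, by (20),
$$\ell\mathcal AT_{2\ell}v=T_{\ell-U}T_\ell\big[(T_U-\bar T)\ell\mathcal Av+(I-T_\ell)v\big].$$
Jensen's inequality now gives
$$|\ell\mathcal AT_{2\ell}v|\le4\omega(\ell\mathcal Av)+2\varphi(\ell)\le96\,\mathbb E_j|y|.$$
Since $(d-2)\ell\ge r$, the left side is at least $\ell|\mathcal AS^{2-d}b_k|\ge\ell|Gb_k|\ge\ell\gamma|b_k|$, by (19). This proves (22).

**Step 4: summation.** Let $M_j$ be the sum of $|b_k|$ over block $j$, and let $\|M_j\|=(\mathbb EM_j^2)^{1/2}$. For $\varrho<1$ close to $1$, put
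$$\psi_j=\varrho^jM_j/\|M_j\|,\qquad \Sigma=\sum_j\varrho^j\|M_j\|,$$
with $\psi_j=0$ if $\|M_j\|=0$. The sum $\Sigma$ is finite, and it is positive by (21).

Multiply (21) by $\psi_j(p^j_{2d})^TZ_jS^{1-(j+2)d}$ and take expectations. We use $\mathbb E[p_{2d}^T\mid p_0,\dots,p_l]=p_l^TS^{2d-l}$. In blocks after $j$, conditioning replaces $T_{\theta_k}$ by $\bar T$, and $\|Z_j\bar T\|\le3$ by (20). The terms are of four kinds.

1. The vector $y_0$ and the blocks before $j$ contribute zero, because $p^j_{2d}$ is independent of them and has mean zero.
2. An index $k=jd+i$ contributes $\mathbb E\psi_j\Phi_k(\theta_k)$. By (22), block $j$ contributes at least $K\varrho^j\|M_j\|$.
3. For $k=(j+1)d+i$, the vector $b_k$ depends on $p^j$ only up to the index $d+1+i$. Its contribution is $\mathbb E\psi_j(p^j_{d+1+i})^TZ_j\bar Tb_k$. So block $j+1$ contributes at most $3\varrho^j\|M_{j+1}\|$ in modulus.
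4. The contributions of a block $j'$, summed over $j\le j'-2$, have modulus at most $\mathbb E|Y_{j'}|M_{j'}$, where
$$Y_{j'}=\sum_{j\le j'-2}\psi_j\big(Z_j\bar TS^{(j'-j-2)d}\big)^Tp^j_{2d}.$$

The summands of $Y_{j'}$ are martingale differences in $j$. Therefore
$$\mathbb E|Y_{j'}|^2\le9\varrho^{2j'}\sum_{l\ge0}\varrho^{-2l-4}\pi_l,$$
where, by Lemma 4,
$$\pi_l=\mathbb E|(S^{ld})^Tp_{2d}|^2\le\frac{\|S^{ld}\|_{\rm Fr}^2-\|S^{(l+2)d}\|_{\rm Fr}^2}{4N}.$$
The $\pi_l$ decay exponentially, and their sum is at most $1/2$.

Now sum over $j$. All series converge absolutely, and the Cauchy–Schwarz inequality gives
$$K\Sigma\le3\varrho^{-1}\Sigma+3\Big(\sum_l\varrho^{-2l-4}\pi_l\Big)^{1/2}\Sigma .$$
Dividing by $\Sigma$ and letting $\varrho\to1$ yields $K\le6$. By (22), $\mu_M\gamma\le C\sqrt N$. $\square$

## F Proof of Theorem 3

Let $\mathsf h_j$ be the rows of an $m\times m$ Hadamard matrix, and $\mathsf e_j$ the rows of the identity. For $j=1,\dots,m$ put
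$$L=2^{m+3},\qquad n_j=2^m+2^j,\qquad \omega_j=2\pi n_j/L\in(\pi/4,\pi/2],\qquad \alpha=1/L.$$
Let $\lambda_j=a+i\omega_j$, where $0<a\le\alpha/\sqrt m$ is sufficiently small. The plant consists of the $2m$ complex equations
$$\dot x_j=\lambda_jx_j+\mathsf h_ju,\qquad \dot x_j'=i\omega_jx_j'+(\mathsf h_j+\mathsf e_j)u.$$
Denote the right-hand sides by $y_j$ and $y'_j$. In the coordinates $\chi=(y,y',u)$, the matrix $\mathcal A$ is diagonal with entries $\lambda_j$, $i\omega_j$, $0$, and $\mathcal Bq=(\mathsf h_jq,(\mathsf h_j+\mathsf e_j)q,q)$.

**Lower bound on $\mu^*$.** Choose real vectors with
$$\mathsf h_jv_j=-1,\qquad \mathsf e_jv_j=1,\qquad \mathsf h_jv_j'=0,\qquad \mathsf e_jv_j'=-1.$$
Using at most two nonzero coordinates, we can ensure that $|\mathsf h_kv_j|\le3$ for all $k,j$. For $a=0$, the jumps
$$\Delta_t=\frac1L\Big(-u+2\operatorname{Re}\sum_j(y_jv_j+y_j'v_j')e^{i\omega_jt}\Big),\qquad t=0,\dots,L-1,$$
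satisfy $\chi+\sum_te^{-\mathcal At}\mathcal B\Delta_t=0$. For small $a>0$, composing the map $\chi\mapsto(\Delta_t)$ with a matrix close to the identity restores this equation. In particular, the plant is controllable.

Let $\mu_M=e^{-(a+\alpha)r}/250$. The controller issues these jumps with nominal times $T+t$, where $\chi$ is the state just before $T$. It starts with $T=r$ and repeats with period $r+L$. This is causal, because each burst has arrived by $T+L$. If the extra delays are $\mu_M\delta_t$ with $\delta_t\in[0,1]$, the next state is
$$\chi^+=e^{\mathcal A(r+L)}\sum_te^{-\mathcal At}\big(e^{-\mathcal A\mu_M\delta_t}-I\big)\mathcal B\Delta_t .$$
Hence $e^{\alpha(r+L)}\chi^+=(\mathcal M+o(1))\chi$ as $r\to\infty$, uniformly in $\delta$. Here $\mathcal M\chi$ has only $y$-components, of moduli
$$\frac{e^{(a+\alpha)L}}{250}\,\Big|\lambda_k\sum_t\delta_te^{-\lambda_kt}\mathsf h_k\Delta_t\Big|.$$

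For $a=0$ and $(y',u)=0$, the inner sum equals
$$\sum_j\mathsf h_kv_j\big[\hat\delta(n_k-n_j)y_j+\hat\delta(n_k+n_j)\bar y_j\big],\qquad \hat\delta(s)=\frac1L\sum_t\delta_te^{-2\pi ist/L}.$$
Modulo $L$, the differences $n_k-n_j$ with $k\ne j$ are distinct, and each sum $n_k+n_j$ occurs at most twice. Also $\sum_{s=0}^{L-1}|\hat\delta(s)|^2\le1$. Separating the terms with $\hat\delta(0)$ and using Frobenius norms for the rest, we see that this map of $y$ has norm at most $1+3+3\sqrt2$.

Since $\frac\pi2(4+3\sqrt2)<13$, for small $a$ the $yy$-block of $\mathcal M$ has norm at most $14e^2/250<1/2$. The other blocks are bounded uniformly in $r$ and $\delta$. For large $C'$ and $r$, the maps $\mathcal M+o(1)$ are thus contractions in the norm $|y|+C'|(y',u)|$. Growth within one period is bounded, so the rate $\alpha$ is achieved. Therefore $\mu^*\ge e^{-(a+\alpha)r}/250$.

**Lower bound on $\gamma$.** Fix $R>0$. For rows put $|\mathsf h|_R^2=\mathsf hR\mathsf h^T$, and for linear functionals of $\chi$ put $\|\varphi\|^2=\varphi W_R\varphi^*$. Since $\sum_j|\mathsf h_j|_R^2=m\sum_j|\mathsf e_j|_R^2$, some $j$ has $|\mathsf h_j|_R\ge\sqrt m|\mathsf e_j|_R$. From (3) and $1-e^{-at}\le at$,
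$$\|y_j\|=\frac{|\mathsf h_j|_R}{\sqrt{2(a+\alpha)}},\qquad \|y'_j-y_j\|\le\frac{|\mathsf e_j|_R+(a/\alpha)|\mathsf h_j|_R}{\sqrt{2\alpha}}\le\sqrt{8/m}\,\|y_j\|.$$
Moreover,
$$(y_j'-y_j)G=e^{\alpha r}\big[i\omega_je^{i\omega_jr}(y_j'-y_j)-(\lambda_je^{\lambda_jr}-i\omega_je^{i\omega_jr})y_j\big].$$
It follows that $\|G\|_R\ge\omega_je^{\alpha r}\big(\sqrt{m/8}\,(e^{ar}-1)-1\big)$. Hence $\gamma\ge\frac14\sqrt m\,e^{(a+\alpha)r}$ for large $r$. Multiplying the two lower bounds completes the proof. $\square$

## G Proof of Theorem 4

By Lemma 1, every fixed polynomial in $\mathcal A$ is bounded in $\|\cdot\|_R$ uniformly in $R$. This applies to the spectral projectors and nilpotent parts of $\mathcal A$.

(a) Let $P$ be the spectral projector for the eigenvalues with real part $a$, and let $J$ be the nilpotent part of $\mathcal AP$. Uniformly in $R$,
$$G=e^{(a+\alpha)r}\big[Y(r)e^{Jr}P+o(1)\big],\qquad Y(r)=\mathcal A\sum_{\operatorname{Re}\lambda=a}e^{ir\operatorname{Im}\lambda}P_\lambda .$$
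Both $Y(r)$ and its inverse on the range of $P$ are polynomials in $\mathcal A$ with bounded coefficients. Since $\|e^{Jr}P\|_R\ge1$, the number $\gamma e^{-(a+\alpha)r}$ is comparable to
$$\phi(r)=\inf_{R>0}\|e^{Jr}P\|_R.$$
We have $1\le\phi(r)\le Cr^{\nu-1}$ for $r\ge1$. The function $\phi$ is semialgebraic by the Tarski–Seidenberg theorem. By Puiseux expansion, it is asymptotic to a positive multiple of $r^p$ with $p$ rational. For $m=1$ the norm does not depend on $R$, so $p=\nu-1$. Now apply (9).

(b) We first show that
$$\gamma\le|\lambda+2\alpha|e^{(a+\alpha)r} \tag{23}$$
for large $r$, uniformly for small $\alpha$. Let $g$ exceed the right side, and write $\Psi(R)=g^2W_R-GW_RG^T$.

Let $R_0$ be the orthogonal projector onto $\{u:lBu=0\}$. By assumption, the range of $W_{R_0}$ is the invariant subspace $\mathcal X=\{lx=0,\ lBu=0\}$. By Lemma 1 for the restricted plant, the Gramian norm of $G|_{\mathcal X}$ is $O(r^Ne^{(a'+\alpha)r})$ for some $a'<a$. For large $r$, therefore, $\Psi(R_0)\ge0$ and its range is $\mathcal X$.

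Choose $R_1>0$ whose image under $lB$ is the identity weight on $\mathbb K$. On the quotient by $\mathcal X$ use the coordinates $l(\lambda x+Bu)$ and $lBu$. There
$$G=\begin{bmatrix}\lambda e^{(\lambda+\alpha)r}&0\\0&0\end{bmatrix},\qquad W=\begin{bmatrix}\frac1{2(a+\alpha)}&\frac1{\lambda+2\alpha}\\[2pt]\frac1{\bar\lambda+2\alpha}&\frac1{2\alpha}\end{bmatrix}.$$
The Gramian norm of this $G$ is
$$|\lambda|e^{(a+\alpha)r}\sqrt{W_{11}(W^{-1})_{11}}=|\lambda+2\alpha|e^{(a+\alpha)r}<g.$$
Thus $\Psi(R_1)$ is positive definite on $\mathcal X^\perp=\ker\Psi(R_0)$. It follows that $\Psi(R_1+tR_0)>0$ for large $t$, which proves (23).

For fixed $\alpha$, Theorem 1(ii) and (23) give the lower bound in (10). For $\mu_0^*$, take $\alpha=r^{-2}$. For large $r$ the retained modes are those with $\operatorname{Re}\lambda\ge0$, the constant $\Lambda$ stays bounded, and $\Gamma=O(r^{2N})$. So $c$ decays only polynomially, whereas $\mu_M=(2-\varepsilon)/g$ decays exponentially. Theorem 1(ii) again applies, and gives $\mu_0^*\ge(2-o(1))e^{-ar}/|\lambda|$.

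Finally, (8) holds for every $\mu_M$ below both the margin and $r$. It shows first that the margins tend to zero, and then gives both upper bounds in (10). $\square$
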